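\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Mon}{\mathsf{M}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Exact spectrum of a scalar field of arbitrary mass\\
in a closed de Sitter universe with radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the exact late-time power spectrum of a free scalar field of any mass
in a closed universe with radiation and a positive cosmological constant, going
beyond the known massless solution. The spectrum is an infinite product over the
band structure of a Lam\'e operator on the Euclidean geometry. For heavy fields,
particle production is given by the de Sitter result and a single Floquet
exponent, and radiation can double it. We also bound the dependence of the
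spectrum on the Euclidean initial state, and show that radiation enters the
spectrum of a light field at relative order $k^{-4}$, not $k^{-2}$ as originally
reported.
\end{abstract}

\section{Introduction}

Inflation accounts for the primordial fluctuations as vacuum fluctuations in a
nearly de Sitter spacetime. It says much less about how that spacetime began.
The modes of longest wavelength left the horizon first, and they may remember
the beginning. One of the simplest models in which this can be studied adds
radiation and spatial curvature to a positive cosmological constant.

The closed version of this model recurs in quantum cosmology. If there is not
too much radiation the universe bounces, and its Euclidean section is a
``barrel'' instead of a four-sphere \cite{ST}. Closed chains of barrels are the
garland instantons of \cite{BK}. More recently, wineglass wormholes have been
used to prepare the state of inflationary fluctuations \cite{LL,BGGP}, and the
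Lorentzian background of \cite{BGGP} is precisely such a bounce.

A scalar field on this background obeys Lam\'e's equation \cite{BGG,SSSS}.
Sarangi, Schalm, Shiu and van der Schaar \cite{SSSS} proposed a spectrum for the
massless field, using the late-time form of the equation to fix the vacuum. They
also pointed out that the barrel has no pole at which regularity could select a
state, as it does on the sphere \cite{HH}. Sasaki and Suzuki \cite{SS} later
solved the massless problem exactly, including spatial curvature, and their
spectrum differs from that of \cite{SSSS}. The wormhole studies \cite{LL,BGGP}
treat massless fields numerically and by WKB methods.

The massless case is special because the order of Lam\'e's equation is then an
integer, so that Hermite's classical solution applies. No such solution exists
at a generic mass, and we know of no exact spectrum there. Yet the mass is what
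tilts the spectrum of a light field and what makes a heavy field oscillate.

Here we solve the problem for every mass. The idea is to move the Euclidean
period in complex conformal time until it passes through future infinity, where
it computes the late-time amplitude directly. Several ingredients have
precedents. Floquet solutions were used as mode functions on periodic instantons
in \cite{BKo}. For real order, the relation between singular and Floquet
eigenvalues of Lam\'e's equation was studied by Volkmer \cite{Volkmer}.
Connection formulae for the equation have been derived from conformal blocks
\cite{BGPT}, and products over spectral data are familiar from holographic
thermal correlators \cite{DIKZ}. Our derivation uses only classical facts about
ordinary differential equations, which are stated in appendix~\ref{app:hill}.

The outcome is as follows. For any mass, the spectrum in the Euclidean vacuum is
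determined by the dispersion relation of the periodic Euclidean problem,
through Eq.~(\ref{main}). For a heavy field the number $n_k$ of particles
produced satisfies
\[
2n_k+1=\coth(\pi\lambda)\coth\theta_k ,
\]
where $\coth\pi\lambda$ is the de Sitter value and $e^{-\theta_k}$ is the decay
of the mode across one barrel. Finally, the vacuum ambiguity is small. Any
Gaussian preparation that contains half a barrel, and has non-negative action
beyond it, changes the spectrum by at most a factor $\coth(\theta_k/2)$.

\section{The bounce and the barrel in complex conformal time}

We use the parameters of \cite{SSSS}. The late-time Hubble rate is
$L=\sqrt{\Lambda/3}$, and $0<\beta<1$ measures the amount of radiation. The
scale factor is given by
\begin{equation}
u\equiv L^2a^2=\tfrac12\left(1+\sqrt{1-\beta}\,\cosh 2Lt\right).
\end{equation}
Let $x=\int_t^\infty dt'/a(t')$ be the conformal time that remains until future
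infinity. Then
\begin{equation}\label{fried}
u_x^2=4u\left(u^2-u+\tfrac{\beta}{4}\right)=4u(u-u_-)(u-u_+),\qquad
u_\pm=\tfrac12\left(1\pm\sqrt{1-\beta}\right).
\end{equation}
Hence $u-\frac13$ is a Weierstrass function with a real period $2\omega$ and an
imaginary period $iT$. It is even, its poles lie on the rectangular lattice
generated by these periods, and
\begin{equation}\label{laurent}
u=\frac1{x^2}+\frac13+c_2x^2+O(x^4),\qquad c_2=\frac1{15}-\frac{\beta}{20}.
\end{equation}
The real interval $0<x<2\omega$ is the Lorentzian universe, with the bounce at
$x=\omega$. Two vertical lines will be important.

The line through the bounce is the Euclidean geometry. With $d\tau=a\,d\sigma$,
\begin{equation}
U(\sigma)\equiv u(\omega+i\sigma)
=\tfrac12\left(1+\sqrt{1-\beta}\,\cos 2L\tau\right).
\end{equation}
This is even and has period $T$. It falls from $u_+$ at $\sigma=0$ to $u_->0$ at
the neck $\sigma=T/2$. One period is one barrel, of proper length $\pi/L$.
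Jensen's inequality gives
\begin{equation}\label{Tbound}
T=\int_0^{\pi/L}\frac{L\,d\tau}{\sqrt U}\ \geq\ \sqrt2\,\pi .
\end{equation}

The line through future infinity carries the function
\begin{equation}
V(\sigma)\equiv-u(i\sigma),\qquad 0<\sigma<T .
\end{equation}
It is non-negative, obeys $V(T-\sigma)=V(\sigma)$, and equals $\sigma^{-2}+O(1)$
near $\sigma=0$. There are no poles between the two lines.

\section{Massive scalar field on the radiation deformed background}

Consider a free scalar of mass $M$. The Ricci scalar is the constant $12L^2$, so
a curvature coupling only shifts $M^2$. We write the modes as
$\Phi=a^{-1}F(x)Y_{klm}$, where $Y_{klm}$ is one of the $k^2$ real harmonics on
$S^3$ with Laplacian eigenvalue $1-k^2$, $k=1,2,\dots$. Since $a_{xx}/a=2u-1$,
the wave equation becomes Lam\'e's equation
\begin{equation}\label{lame}
F_{xx}+\left(k^2-g\,u\right)F=0,\qquad
g=2-\frac{M^2}{L^2}=\nu^2-\frac14,\qquad \mu\equiv\nu-\frac12 .
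\end{equation}
We call the field light if $\nu>0$, which includes $M^2\le0$, and heavy if
$\nu=i\lambda$ with $\lambda>0$. All solutions are holomorphic in the strip
$0<\re x<2\omega$. We write
\[
W[f,h]=fh_x-f_xh,\qquad f^*(x)=\overline{f(\bar x)} .
\]
A canonically normalized mode, such as $e^{ikx}/\sqrt{2k}$ in flat space, has
$W[F,F^*]=-i$.

\subsection{The Euclidean vacuum}

On the Euclidean line, Eq.~(\ref{lame}) is the eigenvalue equation of the
periodic operator
\begin{equation}\label{hill}
H=-\partial_\sigma^2-g\,U(\sigma)
\end{equation}
at energy $E=-k^2$. Its spectrum consists of bands, which start at $E_0$ and are
separated by the gaps $(E_j^-,E_j^+)$, $j\ge1$. Let $\Delta(E)$ be half the
trace of the translation by one period. The dispersion relation $E(\kappa)$
satisfies
\begin{equation}
\Delta\big(E(\kappa)\big)=\cos\pi\kappa ,
\end{equation}
and is labelled so that the $j$th gap sits at $\kappa=j$. Its continuation to
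complex $\kappa$ is recalled in appendix~\ref{app:hill}.

We consider modes with $k^2>-E_0$, for which the Euclidean action is positive.
Since $E_0\ge-\max(gU)$, this includes every $k\geq2$ when $M^2\ge0$. For these
modes
\begin{equation}
\Delta(-k^2)=\cosh\theta,\qquad \theta=\theta_k>0 .
\end{equation}
Up to a constant, there is exactly one solution that decays into the Euclidean
past $\sigma\to+\infty$. It obeys
\begin{equation}\label{floquet}
F(x+iT)=e^{-\theta}F(x).
\end{equation}
Below the spectrum, $\psi(\sigma)=F(\omega+i\sigma)$ can be taken positive. The
ratio $\psi(\sigma)/\psi(-\sigma)$ is strictly monotonic, because the Wronskian
of the two solutions does not vanish, and it tends to zero. Therefore
$m\equiv-\psi'(0)/\psi(0)$ is positive, and
\begin{equation}
F(\omega)=(2m)^{-1/2},\qquad F_x(\omega)=im\,F(\omega)
\end{equation}
is a normalized mode. We call the corresponding state the Euclidean vacuum.
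Appendix~\ref{app:largek} shows that it is adiabatic to all orders, which is the
usual way to impose the Hadamard condition on such backgrounds \cite{JS}.

\subsection{Other Euclidean initial states}\label{sec:states}

We can now quantify the ambiguity noticed in \cite{SSSS}. Let the ket and the
bra of a density matrix each be prepared by $N\ge1$ half barrels,
$0\le\sigma\le NT/2$. Let $y,y'$ be the values of the mode at the two far ends,
and set $y_\pm=(y\pm y')/\sqrt2$. Suppose that whatever lies beyond these ends
contributes
\[
\tfrac12\left(R_+y_+^2+R_-y_-^2\right),\qquad 0\le R_+\le R_-\le\infty ,
\]
to the action. This covers every reflection symmetric completion on which the
action of the mode is quadratic and non-negative. Pure states have $R_+=R_-$,
and a closed chain of $N$ barrels has $R_+=0$, $R_-=\infty$.

The Gaussian path integral factorizes. In terms of the values $q,q'$ at the
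bounce, with $q_\pm=(q\pm q')/\sqrt2$, it gives
$\rho\propto\exp(-\frac12m_+q_+^2-\frac12m_-q_-^2)$, where
\begin{equation}
m_\pm=\min_{f(0)=1}\left\{\int_0^{NT/2}
\left[f'^2+(k^2-gU)f^2\right]d\sigma+R_\pm f(NT/2)^2\right\}.
\end{equation}
The minimum exists because the lowest Neumann eigenvalue of $H$ on this interval
is $E_0$. It is a non-decreasing function of $R_\pm$. For $R=0$ and $R=\infty$
the minimizers are proportional to
\[
\psi(\sigma)\pm\psi(NT-\sigma)=\psi(\sigma)\pm e^{-N\theta}\psi(-\sigma),
\]
respectively. Their logarithmic derivatives at $\sigma=0$ give
\begin{equation}
m\tanh\frac{N\theta}{2}\ \le\ m_\pm\ \le\ m\coth\frac{N\theta}{2}.
\end{equation}

In the state $\rho$ the mode and its momentum $p$ have
$\langle q^2\rangle=1/(2m_+)$, $\langle p^2\rangle=m_-/2$ and
$\langle qp+pq\rangle=0$. The vacuum corresponds to $m_\pm=m$. The field at any
other time is a real linear combination of $q$ and $p$, so at all times
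\begin{equation}\label{ambiguity}
\tanh\frac{N\theta_k}{2}\ \le\
\frac{\langle\Phi_k^2\rangle_\rho}{\langle\Phi_k^2\rangle_{\rm vac}}\ \le\
\coth\frac{N\theta_k}{2}.
\end{equation}
Neither constant can be improved. A Dirichlet condition attains the lower bound
at the bounce. The closed chain attains the upper bound at all times, and
reproduces the thermal factor of \cite{Barv,BKo}.

As $N\to\infty$ all these states tend to the Euclidean vacuum, and already at
$N=1$ they are close to it. For $M^2\geq0$ and $k\ge2$, Eqs.~(\ref{Tbound}) and
(\ref{thetabound}) give $\theta_k\ge\pi\sqrt{2(k^2-2)}$. Whatever the amount of
radiation, the ambiguity is thus below $0.4\%$ at $k=2$ and below
$2\times10^{-5}$ for $k\ge3$.

\section{The power spectrum for arbitrary mass}

The power spectrum is $P_\Phi=k^3|F|^2/(2\pi^2a^2)$. For a light field
$|F|^2\simeq\A_\nu(k)\,x^{1-2\nu}$ as $x\to0$, so at late times
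\begin{equation}\label{PfromA}
P_\Phi\simeq\frac{L^2k^3}{2\pi^2}\,\A_\nu(k)\,(La)^{2\nu-3}.
\end{equation}
Our task is to compute $\A_\nu$ and its counterpart for heavy fields.

\subsection{The late-time amplitude as a determinant}\label{sec:det}

Let $\Mon$ be the translation $\Mon f(x)=f(x-iT)$ acting on solutions of
Eq.~(\ref{lame}). Then $\Mon F=e^\theta F$ and $\Mon F^*=e^{-\theta}F^*$. For any
solution $f=AF+BF^*$ we have $W[f,F]=iB$, $W[f,F^*]=-iA$ and
$W[f,\Mon f]=2iAB\sinh\theta$. Therefore
\begin{equation}\label{key}
W[f,F]\;W[f,F^*]=\frac{W[f,\Mon f]}{2i\sinh\theta}.
\end{equation}
The right-hand side refers to the vacuum only through $\theta$, and it can be
evaluated anywhere in the strip.

We apply this to the Frobenius solution $\phi_\nu=x^{\nu+1/2}(1+O(x^2))$, whose
last factor is even in $x$. On the edge of the strip,
\begin{equation}\label{phase}
\phi_\nu(\pm i\sigma)=e^{\pm\frac{i\pi}{2}(\nu+\frac12)}\chi_\nu(\sigma),
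\qquad 0<\sigma<T,
\end{equation}
where
\begin{equation}\label{singular}
-\chi_\nu''+gV\chi_\nu=E\chi_\nu,\qquad
\chi_\nu=\sigma^{\nu+1/2}\left(1+O(\sigma^2)\right).
\end{equation}
In particular
$\Mon\phi_\nu(i\sigma)=e^{-\frac{i\pi}{2}(\nu+\frac12)}\chi_\nu(T-\sigma)$.
Evaluating Wronskians at $x=iT/2$, with $\partial_x=-i\partial_\sigma$, we find
\begin{equation}\label{wr}
W[\phi_\nu,\Mon\phi_\nu]=iD_\nu,\qquad
W[\phi_{\pm\nu},\Mon\phi_{\mp\nu}]=ie^{\pm i\pi\nu}S,
\end{equation}
with
\begin{equation}
D_\nu(E)=2\chi_\nu\chi_\nu'\big|_{\sigma=T/2},\qquad
S(E)=(\chi_\nu\chi_{-\nu})'\big|_{\sigma=T/2}.
\end{equation}
Formulae containing $\phi_{-\nu}$ or $S$ assume that $\nu$ is not an integer.

For a light field $F\simeq F_-x^{1/2-\nu}$ as $x\to0$, so
$W[\phi_\nu,F]=-2\nu F_-$. Eq.~(\ref{key}) then gives
\begin{equation}\label{det}
\A_\nu(k)=\frac{D_\nu(-k^2)}{8\nu^2\sinh\theta_k}.
\end{equation}
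We use this as the definition of $\A_\nu$ when $\nu$ is negative or imaginary.

The function $S$ is fixed by the trace of $\Mon$. We have
$W[\phi_{-\nu},\phi_\nu]=2\nu$, and
$W[\Mon f,h]+W[f,\Mon h]=2\Delta\,W[f,h]$ for any two solutions. Taking
$f=\phi_{-\nu}$ and $h=\phi_\nu$ gives the first of the relations
\begin{equation}\label{trace}
S=\frac{2\nu\Delta}{\sin\pi\nu},\qquad
D_\nu D_{-\nu}=4\nu^2\left(\frac{\Delta^2}{\sin^2\pi\nu}-1\right).
\end{equation}
The second follows from
$S^2-D_\nu D_{-\nu}=(\chi_{-\nu}\chi_\nu'-\chi_{-\nu}'\chi_\nu)^2=4\nu^2$.

Now polarize Eq.~(\ref{key}) and use Eqs.~(\ref{wr}) and (\ref{trace}):
\[
W[\phi_\nu,F]\,W[\phi_{-\nu},F^*]+W[\phi_{-\nu},F]\,W[\phi_\nu,F^*]
=2\nu\cot\pi\nu\,\coth\theta .
\]
The coefficient of $\phi_{\mp\nu}$ in a solution $f$ is
$\mp W[\phi_{\pm\nu},f]/2\nu$. For non-integer $\nu$, light or heavy, we
therefore obtain at all times
\begin{equation}\label{alltime}
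|F|^2=\A_\nu\,\phi_{-\nu}^2+\A_{-\nu}\,\phi_\nu^2
-\frac{\cot\pi\nu\,\coth\theta_k}{2\nu}\,\phi_\nu\phi_{-\nu}.
\end{equation}

The borderline mass $\nu=0$ is settled by the same identities. The limit of
Eq.~(\ref{trace}) is $D_0=2\Delta/\pi$. The coefficient of $\sqrt x\ln x$ in $F$
is $W[\phi_0,F]$, so Eq.~(\ref{key}) gives
$|F|^2\simeq\pi^{-1}\coth\theta_k\;x\ln^2x$.

\subsection{The product formula}

It remains to express $D_\nu$ through the Euclidean band structure. We claim
that, for both light and heavy fields, its zeros are simple and are
\begin{equation}\label{zeros}
\varepsilon_j=E(j+\mu),\qquad j=1,2,\dots
\end{equation}
Note first that $D_\nu$ vanishes exactly when $\chi_\nu$ is even or odd about
$T/2$.

\paragraph{Light fields.} The zeros are the eigenvalues of the quadratic form
$\int_0^T(|\chi'|^2+gV|\chi|^2)\,d\sigma$ on $H_0^1(0,T)$. Since $g>-\frac14$,
Hardy's inequality shows that this form is closed and bounded below. By the
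min-max principle its eigenvalues $\varepsilon_1<\varepsilon_2<\dots$ are
continuous in $g$, and they are non-decreasing because $V\ge0$. They are simple
zeros of $D_\nu$, as follows from
$\chi_\nu'\partial_E\chi_\nu-\chi_\nu\partial_E\chi_\nu'=\int_0^\sigma\chi_\nu^2$
at $\sigma=T/2$.

The $j$th eigenfunction has $j-1$ nodes, so
$\chi_\nu(T-\sigma)=(-1)^{j-1}\chi_\nu(\sigma)$. By Eq.~(\ref{phase}),
$\phi_\nu$ is then an eigenvector of $\Mon$ with eigenvalue $e^{-i\pi(j+\mu)}$.
Hence
\begin{equation}\label{quant}
\Delta(\varepsilon_j)=\cos\pi(j+\mu).
\end{equation}
Thus $\varepsilon_j$ lies in the spectrum of $H$, at a quasi-momentum
$\kappa_j(\mu)\in\pm(j+\mu)+2\mathbb Z$. The quasi-momentum is continuous and
non-decreasing in both $E$ and $g$, so $\kappa_j$ is continuous and
non-decreasing in $\mu$. Between consecutive integer values of $\mu$ this forces
the plus sign. At $\mu=0$ the potentials vanish and $\kappa_j=j$. By continuity
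$\kappa_j=j+\mu$ for all $\mu>-\frac12$.

When $\mu$ is an integer, approaching it from above and from below gives
$\varepsilon_j\ge E^+_{j+\mu}$ and $\varepsilon_j\le E^-_{j+\mu}$. All gaps above
the $\mu$th are then closed, as is classical \cite{MW}, and Eq.~(\ref{zeros}) is
unambiguous.

\paragraph{Heavy fields.} The current $\im(\bar\chi_\nu\chi_\nu')$ tends to
$\lambda$ as $\sigma\to0$, and its derivative is $-\im E\,|\chi_\nu|^2$. At a
zero of $D_\nu$ the current vanishes at $T/2$, so $\im E>0$. The zeros of
$D_{-\nu}$ are the complex conjugates. By Eq.~(\ref{trace}), the zeros of
$D_\nu$ are therefore exactly the solutions of
$\cos\pi\kappa(E)=\pm i\sinh\pi\lambda$ in the upper half plane. These are
$\kappa=j-\frac12+i\lambda=j+\mu$ with $j\ge1$. They are simple because
$\kappa(E)$ is conformal and $\sin\pi\kappa\ne0$ there. This completes the proof
of Eq.~(\ref{zeros}).

\medskip

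The function $D_\nu$ is entire of order at most $\frac12$, and
appendix~\ref{app:hill} shows that
\begin{equation}\label{Dasym}
D_\nu(-k^2)\simeq\frac{\Gamma(1+\nu)^2}{\pi}\left(\frac2k\right)^{2\nu}e^{kT},
\qquad k\to\infty .
\end{equation}
By Hadamard's factorization theorem it is determined by this limit and by its
zeros. The same is true of $\Delta^2-1\simeq\frac14e^{2kT}$. With $h=\pi/T$ we
obtain
\begin{align}
D_\nu(-k^2)&=\frac{2\,(2/h)^{2\nu}\,\Gamma(1+\nu)^2}
{\Gamma(1+\mu+\frac{ik}h)\,\Gamma(1+\mu-\frac{ik}h)}
\prod_{j\ge1}\frac{k^2+E(j+\mu)}{k^2+h^2(j+\mu)^2},\\
\sinh\theta_k&=\frac{T\sqrt{k^2+E_0}}{\Gamma(1+\frac{ik}h)\,\Gamma(1-\frac{ik}h)}
\prod_{j\ge1}\frac{\sqrt{(k^2+E_j^-)(k^2+E_j^+)}}{k^2+h^2j^2}.
\end{align}
Indeed, in each factor the numerator and denominator differ by $O(1)$, so the
products converge and tend to one as $k\to\infty$. The Gamma functions cancel
the denominators, and Stirling's formula gives the required large $k$ behavior.

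We insert these expressions in Eq.~(\ref{det}) and use Gauss's limit
\[
\frac{\Gamma(1+z)}{\Gamma(1+\mu+z)}
=\lim_{J\to\infty}J^{-\mu}\prod_{j=1}^J\frac{j+\mu+z}{j+z}.
\]
The auxiliary factors cancel, leaving
\begin{equation}\label{main}
\boxed{\ \A_\nu(k)=\frac{C_\nu}{\sqrt{k^2+E_0}}\,
\lim_{J\to\infty}\left(\frac{T}{\pi J}\right)^{2\mu}
\prod_{j=1}^{J}\frac{k^2+E(j+\mu)}{\sqrt{(k^2+E_j^-)(k^2+E_j^+)}},\qquad
C_\nu=\frac{4^{\nu-1}\Gamma(\nu)^2}{\pi}.\ }
\end{equation}
This formula is the central result of the paper. It holds for every light or
heavy field, every $0<\beta<1$ and every mode with $k^2>-E_0$. The numbers
$E_0$, $E_j^\pm$ and $E(j+\mu)$ do not depend on $k$, so one set of Euclidean
data gives the whole spectrum, with no Lorentzian evolution left to perform.

\subsection{Light fields}

The product simplifies when $2\nu$ is an integer. For integer $\mu$ it
telescopes:
\begin{equation}\label{intmu}
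\A_\nu=C_\nu\left[(k^2+E_0)\prod_{j=1}^{\mu}(k^2+E_j^-)(k^2+E_j^+)\right]^{-1/2}.
\end{equation}
These are the only masses for which $\A_\nu$ is algebraic in $k$. For any other
$\mu$, Eq.~(\ref{det}) shows that $\A_\nu^2$ is meromorphic in $k^2$, and it has
infinitely many zeros.

For integer $\nu$, the zeros of $D_\nu$ are those of $\Delta$ with the first
$\nu$ omitted. Comparing the two functions at large $k$ gives
\begin{equation}\label{intnu}
\A_\nu=\frac{C_\nu\coth\theta_k}{\prod_{j=1}^{\nu}\left(k^2+E(j-\frac12)\right)} .
\end{equation}

For general $\nu>0$, appendix~\ref{app:largek} establishes the expansion
\begin{equation}\label{largek}
\ln\frac{k^{2\nu}\A_\nu}{C_\nu}=\frac{\nu g}{3k^2}
+\frac{\nu g}{k^4}\left[\frac g{18}
+(\nu^2-1)\left(\frac2{45}-\frac{\beta}{30}\right)\right]+O(k^{-6}).
\end{equation}
The $k^{-2}$ term is due to curvature alone. Radiation enters at order $k^{-4}$,
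with a sign that depends on the mass. It suppresses the power for
$M^2<\frac54L^2$ and for $2L^2<M^2<\frac94L^2$, and enhances it in between. At
$M^2=\frac54L^2$, Eqs.~(\ref{intnu}) and (\ref{largek}) together give
$\A_1=\coth\theta_k/[\pi(k^2-\frac14)]$, so the effect of radiation is
exponentially small in $k$.

The massless field, $\mu=1$, provides a check. The functions $\sqrt U$,
$\sqrt{U-u_-}$ and $\sqrt{u_+-U}$, continued analytically through their zeros,
are eigenfunctions of $H$. They give $E_0=-1$ and $E_1^\pm=-u_\mp$.
Eq.~(\ref{intmu}) then yields
\begin{equation}\label{massless}
P_\Phi=\frac{L^2}{4\pi^2}\,\frac{k^3}{\sqrt{(k^2-1)(k^4-k^2+\beta/4)}} .
\end{equation}
This is the result of Sasaki and Suzuki \cite{SS}, in the present conventions.

The spectrum of \cite{SSSS} is smaller than Eq.~(\ref{massless}) by a factor
$1-\frac54u_-k^{-2}+O(k^{-4})$. The late-time equation used there omits terms of
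relative size $k^{-2}$ at horizon crossing, which is the size of the effect. The
discrepancy cannot be attributed to another admissible choice of state. Let $b$
annihilate a mode in the Euclidean vacuum, and let
$\mathcal N_k=\langle b^\dagger b\rangle$ in some other state. Since
$|\langle b^2\rangle|^2\le\mathcal N_k(\mathcal N_k+1)$, the power in that state
is at least $1-2\sqrt{\mathcal N_k}$ times its vacuum value. The deficit
therefore requires $\mathcal N_k\ge(\frac58u_-)^2k^{-4}(1+o(1))$. With $k^2$
modes at each level, the excitation energy, proportional to
$\sum_kk^3\mathcal N_k$, diverges.

\subsection{Heavy fields}

For $\nu=i\lambda$ we have $\A_{-\nu}=\bar\A_\nu$, and Eq.~(\ref{alltime})
becomes at late times
\begin{equation}
P_\Phi\simeq\frac{L^2k^3}{2\pi^2(La)^3}\left[
\frac{\coth\pi\lambda\,\coth\theta_k}{2\lambda}
+2\,\re\!\left(\A_\nu\,(La)^{2i\lambda}\right)\right].
\end{equation}
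Eq.~(\ref{main}) supplies both the amplitude and the phase of the oscillation.

The normalized mode of positive frequency in the far future is
$\phi_\nu/\sqrt{2\lambda}$. Write
$F=(\mathsf a\,\phi_\nu+\mathsf b\,\phi_{-\nu})/\sqrt{2\lambda}$, with
$|\mathsf a|^2-|\mathsf b|^2=1$ and $n_k=|\mathsf b|^2$. The coefficient of
$\phi_\nu\phi_{-\nu}$ in $|F|^2$ is $(2n_k+1)/2\lambda$. Comparison with
Eq.~(\ref{alltime}) gives
\begin{equation}\label{number}
\boxed{\ 2n_k+1=\coth(\pi\lambda)\,\coth\theta_k .\ }
\end{equation}
The first factor alone would give the de Sitter value
$n_{\rm dS}=1/(e^{2\pi\lambda}-1)$.

To bound the second factor we pass to Euclidean proper time. The function
$w=a^{1/2}\psi$ obeys
\begin{equation}
\frac{d^2w}{d\tau^2}
=L^2\left[\lambda^2+\frac{k^2-\frac14}{U}+\frac{3\beta}{16U^2}\right]w ,
\end{equation}
and decreases by $e^{-\theta_k}$ over the period $\pi/L$. By
Eq.~(\ref{thetabound}), $\theta_k>\pi\lambda$, and
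$\theta_k=\pi\lambda+O(1/\lambda)$ at fixed $k$ and $\beta$. Hence
\begin{equation}
n_{\rm dS}<n_k<2n_{\rm dS}(1+n_{\rm dS}).
\end{equation}
The lower bound is approached as $k\to\infty$. In the limit $\lambda\to\infty$
at fixed $k$ and $\beta$ we find $n_k/n_{\rm dS}\to2$. Any non-zero amount of
radiation thus doubles the production of sufficiently heavy particles. This
factor of two is specific to the Euclidean vacuum. On a closed chain of $N$
barrels, the right-hand side of Eq.~(\ref{number}) is multiplied by
$\coth(N\theta_k/2)$.

\subsection{Flat, open and overcritical universes}

Section~\ref{sec:det} did not use the bounce. Consider curvature $K=0,\pm1$ and
any $\beta>0$ with $\beta\ne K^2$, so that $u_x^2=4u(u^2-Ku+\beta/4)$.
Eq.~(\ref{lame}) is unchanged if the Laplacian eigenvalue is written as $K-k^2$.
The function $u-K/3$ is again a Weierstrass function with real invariants. It
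has a least real period $2\omega$ and a least imaginary period $iT$, and $V$ is
real and symmetric. The strip $0<\re x<\omega$ is free of poles and contains the
expanding history, which may now begin with a big bang.

Define $\Delta$ as half the trace of $\Mon$. It is real for real $E$, because
$f\mapsto f^*$ conjugates $\Mon$ to its inverse. By appendix~\ref{app:largek},
$\Delta(-k^2)>1$ on some maximal half line $k>k_0\ge0$. On this half line
Eq.~(\ref{floquet}) defines $F$. The real quantity $iW[F,F^*]$ cannot vanish
there, since $F$ and $F^*$ have different multipliers, and it is positive at
large $k$. So $F$ can be normalized for all $k>k_0$, and
Eqs.~(\ref{det}), (\ref{alltime}) and (\ref{number}) hold unchanged. The band
product and the inequalities use the real Euclidean geometry, and we claim them
only for the bounce.

\section{Discussion and Conclusion}

Radiation makes the scale factor periodic in imaginary conformal time. This
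period selects a vacuum that is adiabatic to all orders, and it also determines
the late-time spectrum of that vacuum for any mass. For generic masses the
answer involves the Lam\'e dispersion relation, which is not elementary, and no
algebraic formula exists. Heavy particle production needs only the Floquet
exponent. The freedom left by the missing pole of the barrel is bounded by
Eq.~(\ref{ambiguity}), and is exponentially small in $k$.

Several related problems deserve comment.

\begin{itemize}
\item We have treated a test field. A field resting at a stationary point of its
potential decouples from metric perturbations at linear order, so our results
apply to it, including at a hilltop. The curvature perturbation of a rolling
inflaton coupled to a fluctuating radiation fluid is not computed here.

\item For a wineglass wormhole whose cup is half a barrel, and on which the mode
has non-negative action, Eq.~(\ref{ambiguity}) shows that the region beyond the
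neck has almost no effect on modes with $k\geq2$ and $M^2\ge0$. The backgrounds
of \cite{LL,BGGP} contain a rolling scalar, so they resemble this geometry only
approximately. It would be useful to bound the effect of the rolling.

\item For garlands with the background (\ref{fried}), Eq.~(\ref{main})
multiplied by $\coth(N\theta_k/2)$ is the exact thermal amplitude for any mass.
The conformal anomaly included in \cite{BK,Barv} changes the Friedmann equation,
and lies outside our derivation.

\item Eq.~(\ref{main}) expresses a Lam\'e connection coefficient through band
data. Comparing it with the formulae of \cite{BGPT} should give product
representations for derivatives of the classical torus conformal block.
\end{itemize}

\appendix

\section{Appendix: Hill's equation and the singular Lam\'e operator}
\label{app:hill}

We use the following standard facts about the operator (\ref{hill})
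\cite{MW,MO,JM}.

\begin{itemize}
\item $\Delta(E)$ is entire of order $\frac12$, with
$\Delta(-k^2)\simeq\frac12e^{kT}$ as $k\to\infty$. The zeros of $\Delta^2-1$,
with multiplicity, are $E_0<E_1^-\le E_1^+<E_2^-\le\dots$, and
$E_j^\pm=(\pi j/T)^2+O(1)$. The zeros of $\Delta$ are simple, one in each band.

\item There is a conformal map $\kappa(E)$ with $\Delta=\cos\pi\kappa$ from the
upper half plane onto the quadrant $\re\kappa>0$, $\im\kappa>0$, with finite
vertical slits removed above the positive integers. Its inverse is $E(\kappa)$.
For fixed $\mu$, $E(j+\mu)=(\pi/T)^2(j+\mu)^2+O(1)$ as $j\to\infty$.

\item On the real axis, $\re\kappa$ is $T/\pi$ times the rotation number. It
vanishes below $E_0$, equals $j$ in the $j$th gap, and increases strictly across
each band. It is jointly continuous in $E$ and $g$. Since $U>0$, Sturm's
comparison theorem makes it non-decreasing in $g$.
\end{itemize}

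We also need an elementary estimate. Suppose that $w''=Qw$, with $Q>0$ of period
$\ell$, and that $w>0$ decreases by $e^{-\theta}$ over a period. Then $y=-w'/w$
is periodic, has mean $\theta/\ell$, and obeys $y'=y^2-Q$. It has no zeros,
since it would be decreasing at each of them. At its extrema $y=\sqrt Q$, and
therefore
\begin{equation}\label{thetabound}
\ell\min\sqrt Q\ \le\ \theta\ \le\ \ell\max\sqrt Q .
\end{equation}

Finally we derive Eq.~(\ref{Dasym}), for $\nu$ light or heavy. On $(0,T/2]$ the
function $\chi_\nu$ solves a Volterra equation with the bounded perturbation
$g(V-\sigma^{-2})$ and the free term
\[
\chi^0=\Gamma(1+\nu)(2/k)^\nu\sqrt\sigma\,I_\nu(k\sigma).
\]
For $\re k\ge0$ and $|k|\ge1$ introduce the weight
\[
b(\sigma)=\left(\frac{|k|\sigma}{1+|k|\sigma}\right)^{\frac12+\re\nu}
e^{\sigma\,\re k}.
\]
The usual Bessel estimates give $|\sqrt{k\sigma}\,I_\nu(k\sigma)|\le Cb$ and
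$|\sqrt{k\sigma}\,K_\nu(k\sigma)|\le C/b$. The kernel is therefore bounded by
$C|k|^{-1}b(\sigma)/b(\sigma')$ for $\sigma'<\sigma$, and its derivative at
$\sigma=T/2$ by $|k|$ times this. Iteration shows that $\chi_\nu(T/2)$ and
$\chi_\nu'(T/2)$ are entire in $E$ and grow at most exponentially in $|k|$. As
$k\to+\infty$ they agree with the values for $\chi^0$ up to a relative error
$O(1/k)$. Eq.~(\ref{Dasym}) now follows from $I_\nu(z)\simeq e^z/\sqrt{2\pi z}$.

\section{Appendix: Large wavenumbers}
\label{app:largek}

The frequency $\Omega=-iF_x/F$ obeys $\Omega^2-i\Omega_x=k^2-gu$. This equation
has a unique formal solution $k+\sum_{j\geq1}\Omega_jk^{-j}$, the adiabatic
series, whose coefficients are polynomials in $u$ and $u_x$. Truncate it at
$j=J$, call the result $\Omega^{(J)}$, and put $\Omega=\Omega^{(J)}+\delta$. On
any vertical line in the pole-free strip,
\[
\partial_\sigma\delta-2\Omega^{(J)}\delta=\delta^2+O(k^{-J}).
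\]
For large $k$ we have $\re\Omega^{(J)}\ge k/2$, so the operator on the left has
an inverse of norm at most $1/k$ on continuous periodic functions. The
contraction principle gives a periodic solution $\delta=O(k^{-J-1})$. Then
$\exp(-\int\Omega\,d\sigma)$ is a Floquet solution with multiplier
$e^{-kT+O(1/k)}$, so it is proportional to $F$. This proves that the vacuum is
adiabatic to all orders. It also shows that $\Delta(-k^2)>1$ and $iW[F,F^*]>0$
for large $k$.

To reach $x=0$ for $\nu>0$ we compare with Bessel's equation, in the manner of
\cite{Olver}. Choose $\zeta=x+\sum_{j=1}^3k^{-2j}\zeta_j(x)$ such that
\begin{equation}\label{zeta}
\zeta_x^2\left(k^2-\frac g{\zeta^2}\right)+\frac12\{\zeta,x\}=k^2-gu+O(k^{-6})
\end{equation}
uniformly on $[0,\omega]$, where $\{\zeta,x\}$ is the Schwarzian derivative. At
each order this sets $\zeta_j'$ equal to an even analytic function, because
$\zeta_x^2/\zeta^2-x^{-2}$ is regular for odd $\zeta$. We may therefore take each
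$\zeta_j$ odd and analytic. The first two equations are
\[
2\zeta_1'=-g\left(u-\frac1{x^2}\right),\qquad
2\zeta_2'=-\zeta_1'^2+\frac{2g}{x^2}\left(\zeta_1'-\frac{\zeta_1}x\right)
-\frac12\zeta_1''' .
\]
With Eq.~(\ref{laurent}) they give
\begin{equation}\label{zeta0}
\zeta_1'(0)=-\frac g6,\qquad
\zeta_2'(0)=-\frac{g^2}{72}-\frac13(\nu^2-1)\,g\,c_2 .
\end{equation}

The function $\tilde F=\frac12\sqrt{\pi\zeta/\zeta_x}\,H^{(1)}_\nu(k\zeta)$ is
canonically normalized. It solves Eq.~(\ref{lame}) with the potential changed by
the $O(k^{-6})$ remainder in Eq.~(\ref{zeta}). Near the bounce, Hankel's
expansion shows that $-i\tilde F_x/\tilde F$ has a differentiable expansion in
$1/k$ that starts with $k$. By uniqueness of the formal solution it equals
$\Omega+O(k^{-7})$. Up to a constant phase, the data of $F$ and $\tilde F$ at the
bounce thus agree to relative order $k^{-8}$.

The Volterra kernel that propagates the error from $x'$ to $x<x'$ is bounded by
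$Ck^{-1}r(x)/r(x')$, where $r(x)=(1+1/kx)^{\nu-1/2}$. Gronwall's inequality gives
$|F-\tilde F|\le Ck^{-7}k^{-1/2}r(x)$ on $(0,\omega]$. The behavior of the Hankel
function at small argument then implies
\[
\A_\nu=C_\nu\,\big[k\,\zeta_x(0)\big]^{-2\nu}\left(1+O(k^{-7})\right).
\]
Inserting Eq.~(\ref{zeta0}) gives Eq.~(\ref{largek}).

\begin{thebibliography}{99}

\bibitem{ST} S.~Sarangi and S.-H.~H.~Tye, ``The boundedness of Euclidean gravity
and the wavefunction of the universe,'' arXiv:hep-th/0505104.

\bibitem{BK} A.~O.~Barvinsky and A.~Y.~Kamenshchik, ``Cosmological landscape from
nothing: Some like it hot,'' arXiv:hep-th/0605132.

\bibitem{LL} G.~Lavrelashvili and J.-L.~Lehners, ``Quantum states prepared by
wormholes: Long-wavelength deviations from Bunch-Davies,'' arXiv:2607.12772.

\bibitem{BGGP} P.~Betzios, P.~Ghiringhelli, I.~D.~Gialamas and O.~Papadoulaki,
``Cosmological correlators from Euclidean wormholes,'' arXiv:2612.00148.

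\bibitem{BGG} M.~Bouhmadi-L\'opez, L.~J.~Garay and P.~F.~Gonz\'alez-D\'iaz,
``Quantum behavior of FRW radiation-filled universes,''
Phys.\ Rev.\ D {\bf 66}, 083504 (2002) [arXiv:gr-qc/0204072].

\bibitem{SSSS} S.~Sarangi, K.~Schalm, G.~Shiu and J.~P.~van der Schaar, ``Exact
spectrum of scalar field perturbations in a radiation deformed closed de Sitter
universe,'' arXiv:hep-th/0611277.

\bibitem{HH} J.~J.~Halliwell and S.~W.~Hawking, ``The origin of structure in the
universe,'' Phys.\ Rev.\ D {\bf 31}, 1777 (1985).

\bibitem{SS} T.~Sasaki and H.~Suzuki, ``Tracking pre-inflation era from density
perturbation spectra,'' arXiv:1810.06783.

\bibitem{BKo} A.~O.~Barvinsky and N.~Kolganov, ``Nonequilibrium
Schwinger-Keldysh formalism for density matrix states: analytic properties and
implications in cosmology,'' arXiv:2309.03687.

\bibitem{Volkmer} H.~Volkmer, ``Eigenvalue problems for Lam\'e's differential
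equation,'' SIGMA {\bf 14}, 131 (2018) [arXiv:1808.04877].

\bibitem{BGPT} G.~Bonelli, P.~Gavrylenko, T.~Pedroni and A.~Tanzini,
``Blowing-up the edge: connection formulae and stability chart of the Lam\'e
equation,'' arXiv:2507.04860.

\bibitem{DIKZ} M.~Dodelson, C.~Iossa, R.~Karlsson and A.~Zhiboedov, ``A thermal
product formula,'' arXiv:2304.12339.

\bibitem{JS} W.~Junker and E.~Schrohe, ``Adiabatic vacuum states on general
spacetime manifolds: Definition, construction, and physical properties,''
Ann.\ Henri Poincar\'e {\bf 3}, 1113 (2002).

\bibitem{Barv} A.~O.~Barvinsky, ``Thermal power spectrum in the CFT driven
cosmology,'' arXiv:1308.4451.

\bibitem{MW} W.~Magnus and S.~Winkler, {\it Hill's Equation}, Interscience (1966).

\bibitem{MO} V.~A.~Marchenko and I.~V.~Ostrovskii, ``A characterization of the
spectrum of Hill's operator,'' Math.\ USSR Sb.\ {\bf 26}, 493 (1975).

\bibitem{JM} R.~Johnson and J.~Moser, ``The rotation number for almost periodic
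potentials,'' Commun.\ Math.\ Phys.\ {\bf 84}, 403 (1982).

\bibitem{Olver} F.~W.~J.~Olver, {\it Asymptotics and Special Functions},
Academic Press (1974), chapter 12.

\end{thebibliography}
\end{document}
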